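\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tu}{\tilde u}

\title{Viscous Flow past an Oscillating Body: Smooth Almost Periodic Data for which Every Motion is Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Navier--Stokes liquid outside a three-dimensional body that translates periodically with zero average. For small data, a regular periodic flow is known to exist. We show that the regular theory breaks down for large data, for every smooth body and every such translation. There is a smooth, rapidly decreasing body force, a uniform limit of time-periodic ones, under which no flow remains bounded, whatever its initial state. In particular, there is no regular almost periodic flow, although each approximating force has exactly one regular periodic flow. Moreover, a smooth force with the period of the body can drive a periodic suitable weak solution with singularities. The proofs start from the recent example of finite-time blow-up with smooth forcing, and require no stability property of that example.
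\end{abstract}

\section{Introduction}

A body $\mathscr B$ translates through a viscous liquid that fills its exterior $\Omega\subset\R^3$. Its velocity $\xi=\xi(t)$ has period $T$ and zero average. In a frame attached to $\mathscr B$, and with unit viscosity, the velocity and pressure of the liquid obey
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu-\xi(t)\cdot\nabla u+u\cdot\nabla u=\Delta u-\nabla p+b,\qquad \Div u=0\quad\text{in }\Omega,\\
u=\xi(t)\quad\text{on }\partial\Omega,
\end{gathered}
\end{equation}
where $b$ is a body force. Galdi \cite{Ga} asked whether the liquid responds to periodic data with a unique regular periodic motion. He proved that it does if the data are small, and that the flow satisfies
\begin{equation}\label{class}
\sup_{x,t}\Big[(1+|x|)\,|u|+(1+|x|)^2\big(|\nabla u|+|p|\big)\Big]<\infty .
\end{equation}
This paper is concerned with what happens when the data are smooth but not small.

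For small data there is an extensive theory in exterior domains; see \cite{Y,GaSo,KMT}, and \cite{ES,FT} for moving boundaries. It covers almost periodic data as well \cite{Y,HNS}. For arbitrary data, periodic \emph{weak} solutions go back to Prodi \cite{Pr} and Yudovich \cite{Yu} in bounded domains, and to Galdi and Silvestre \cite{GS} for a moving body. The almost periodic problem is equally classical \cite{AP}. In three dimensions, two questions are left open by these works. Must the weak solutions be regular? If not, is there at least one regular solution? The non-existence theorem of Fujii \cite{Fu} is of a different kind, since it concerns small solutions in the plane.

In 2026, a smooth force was constructed that drives a liquid from rest to a singularity in finite time \cite{OA}; see also Lei and Ren \cite{LR1,LR2} and Constantin, Ignatova and Vicol \cite{CIV}. This does not by itself decide the second question. The example concerns one initial state, and it is not known to survive any perturbation of that state. In a periodic or almost periodic problem the initial state is not at our disposal, so a regular solution might simply miss the singularity. To exclude this, one has to control all solutions at once, including large ones of infinite energy.

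Our main result, Theorem \ref{main}, does so. Fix any smooth body and any smooth $\xi$ as above. We construct smooth, rapidly decreasing, time-periodic forces $b_k$, which converge to a force $b$ uniformly in time and with all their derivatives, such that:
\begin{itemize}
\item for each $b_k$, problem \eqref{NS} has exactly one regular periodic solution $u_k$, and $\sup|u_k|\to\infty$;
\item for $b$, problem \eqref{NS} has \emph{no} bounded solution on any time interval $(t_0,\infty)$, either of finite energy or in the class \eqref{class}.
\end{itemize}
Thus, under a smooth almost periodic force, every Leray--Hopf solution is unbounded, and no regular almost periodic flow exists. To our knowledge, this is the first example in which smooth data, bounded with all their derivatives, destroy boundedness for every initial state. It also shows that periodic flows admit no a priori bound in terms of norms of the data that is uniform in the period. The first question above has a negative answer as well. In Theorem \ref{sing} we obtain a smooth $T$-periodic force with an unbounded $T$-periodic suitable weak solution.

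Three limitations should be stated. The force in Theorem \ref{main} is a limit of periodic forces but is not itself periodic, and we do not decide whether an exactly periodic force can fail to have any regular periodic solution. The loss of boundedness may take infinite time. Finally, we rely on the theorem of \cite{OA}, recalled below as Theorem A. It is the only ingredient that is not classical.

The proof has three parts. First, we turn the blow-up into a sequence of smooth \emph{pulses} $v_k$. These begin and end at rest, and their forces converge while their amplitudes diverge. We obtain them by approaching the first amplitude of the force at which regularity fails. The underlying link between blow-up and the failure of a priori bounds is familiar; see Tao \cite{Tao}.

Second, we repeat the pulses in time, using $v_k$ more and more rarely as $k$ grows. Hierarchical constructions of this type are traditional for almost periodic ordinary differential equations; compare \cite{FF}. Here the difficulty is that an arbitrary perturbation must have died out when a strong pulse arrives. Almost periodicity forces weaker pulses to keep acting until that moment, and in an exterior domain there is no spectral gap. Lemma \ref{end} deals with this. It shows that the Dirichlet integral of a perturbation at the end of a long interval is an arbitrarily small fraction of its total dissipation in the interval, with no assumption on its energy. The proof applies an energy estimate to differences over one period, a discrete analogue of the estimates for $\partial_tu$ in \cite{He}.

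Third, an energy balance over long times shows that every bounded solution has to follow each of the pulses at some time, which is absurd. The zero average of $\xi$ enters here, through the change of frame used in \cite{Ga}.

Section 2 contains the construction of the pulses and of the singular periodic flow. Section 3 is devoted to the stability of flows with sparse pulses, and Section 4 to the non-existence theorem.

\section{Singular Time-Periodic Flows}

Throughout, $\Omega$ is an exterior domain of class $C^\infty$, and $\xi$ is smooth and $T$-periodic with zero average. Hence $X(t):=\int_0^t\xi$ is bounded. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $(\cdot,\cdot)$ for the integral over $\Omega$ of a scalar product, and $P$ for the Helmholtz projector. The space $\mathcal D$ is the completion of the solenoidal fields of $C_0^\infty(\Omega)$ in the norm $\|\nabla\cdot\|_2$; it embeds in $L^6$. Mixed norms $L^s(L^q)$ refer to time and space, in this order. Our forces belong to the Fr\'echet space $\mathscr S$ of smooth fields on $\overline\Omega\times\R$ such that
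\[
|b|_m:=\sup_{x,t}\,(1+|x|)^m\sum_{|\alpha|+j\le m}|\partial_x^\alpha\partial_t^jb|<\infty\qquad\text{for all }m .
\]

We first remove the boundary data.

\begin{lemma}\label{hopf}
There is a smooth, solenoidal, $T$-periodic field $\tu$, vanishing for large $|x|$ and equal to $\xi$ on $\partial\Omega$, such that
\[
|(w\cdot\nabla\tu,w)|\le\tfrac14\|\nabla w\|_2^2\qquad\text{for all }w\in\mathcal D .
\]
\end{lemma}

\begin{proof}
This is Hopf's extension \cite{GaB,GS}. Take $\tu=\frac12\curl(\theta\,\xi\times x)$, where $\theta=1$ near $\partial\Omega$ is Hopf's cut-off. Given $\varepsilon>0$, it can be chosen so that $|\tu|\le\varepsilon/\operatorname{dist}(x,\partial\Omega)$, with support in a fixed neighborhood of $\partial\Omega$. Since $(w\cdot\nabla\tu,w)=-(w\cdot\nabla w,\tu)$, the claim follows from Hardy's inequality.
\end{proof}

Set
\[
b_0:=\partial_t\tu-\xi\cdot\nabla\tu+\tu\cdot\nabla\tu-\Delta\tu,\qquad
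Lz:=(\tu-\xi)\cdot\nabla z+z\cdot\nabla\tu .
\]
With $u=\tu+z$ and $b=b_0+f$, problem \eqref{NS} becomes
\begin{equation}\label{Z}
\partial_tz-\Delta z+Lz+z\cdot\nabla z+\nabla p=f,\qquad z(t)\in\mathcal D .
\end{equation}
A solution is \emph{strong} on an interval $J$ if $z\in C(J;\mathcal D)$ and $\partial_tz$, $\nabla^2z$, $\nabla p$ belong to $L^2(\Omega\times J')$ for every compact $J'\subset J$. It need not have finite energy.

Since $L$ is of first order with smooth bounded coefficients, the classical local theory \cite{He} applies to \eqref{Z}. For $f\in\mathscr S$ and initial values in $\mathcal D\cap L^2$ there is a unique local strong solution. It depends continuously on the data, is smooth for positive times, and can be continued as long as $\|\nabla z\|_2$ stays bounded.

A \emph{background} is a smooth field $V$, with $V(t)\in\mathcal D$, that is bounded in $W^{3,2}(\Omega)$ uniformly in time. Perturbations of a background satisfy
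\begin{equation}\label{P}
\partial_td-\Delta d+Ld+V\cdot\nabla d+d\cdot\nabla V+\kappa\,d\cdot\nabla d+\nabla p=0,\qquad d(t)\in\mathcal D,
\end{equation}
where $\kappa=1$ for the full problem and $\kappa=0$ for its linearization. We always write
\[
D(t):=\|\nabla d(t)\|_2^2 .
\]

\begin{lemma}\label{loc}
{\rm(a)} Given a background $V$ and $\ell>0$, there are $c,C>0$ with the following property. If $d$ is a strong solution of \eqref{P} on an interval $J=[s,s']$ of length at most $\ell$, and $\kappa D(s)\le c$, then
\[
\sup_JD+\int_J\|\partial_td\|_2^2\le C\,D(s).
\]
{\rm(b)} If $z$ is a strong solution of \eqref{Z} with $|z|\le N$, then
\[
\frac{d}{dt}\|\nabla z\|_2^2\le C(1+N^2)\|\nabla z\|_2^2+C\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
Write \eqref{P} as $P\Delta d-\partial_td=PG$. Taking the square of the $L^2$ norm gives
\[
D'+\|\partial_td\|_2^2+\|P\Delta d\|_2^2=\|PG\|_2^2 .
\]
We have $\|\nabla^2d\|_2\le C(\|P\Delta d\|_2+\|\nabla d\|_2)$ by \cite{He}. By Sobolev's inequality, the linear terms of $G$ are bounded in $L^2$ by $CD^{1/2}$, and
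\[
\|d\cdot\nabla d\|_2^2\le\|d\|_6^2\|\nabla d\|_3^2\le C\big(D^{3/2}\|\nabla^2d\|_2+D^2\big).
\]
Hence $D'+\|\partial_td\|_2^2\le C(D+\kappa D^3)$, which implies (a). The same identity, with $\|z\cdot\nabla z\|_2\le N\|\nabla z\|_2$, gives (b).
\end{proof}

We shall use the following result.

\begin{theoremA}[\cite{OA}]
There are a force $F_0\in C_0^\infty(\R^3\times(0,\infty))$, a compact set $K\subset\R^3$, and a smooth solution $(u_0,p_0)$ on $\R^3\times[0,1)$ of
\[
\partial_tu_0+u_0\cdot\nabla u_0=\Delta u_0-\nabla p_0+F_0,\qquad\Div u_0=0,\qquad u_0(\cdot,0)=0,
\]
such that $u_0(\cdot,t)$ and $p_0(\cdot,t)$ are supported in $K$ for all $t<1$, and $\limsup_{t\uparrow1}\|u_0(t)\|_\infty=\infty$.
\end{theoremA}

Below, a \emph{suitable weak solution} is a distributional solution with $u\in L^\infty(L^2)$, $\nabla u\in L^2(L^2)$ and $p\in L^{3/2}_{\rm loc}$ on bounded time intervals, which takes the boundary values and satisfies the local energy inequality of \cite{CKN} in the interior.

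\begin{proposition}\label{pulse}
There are smooth solutions $(v_k,p_k)$ of \eqref{Z} on $\Omega\times\R$, with forces $f_k$, $k\ge1$, all vanishing for $t$ outside a fixed compact subset of $(0,T)$, such that:
\begin{itemize}
\item[\rm(i)] $v_k\in C^\infty(\R;W^{m,2})$ for all $m$, $v_k\in L^2(W^{2,6/5})$, and $\partial_tv_k,\nabla p_k\in L^2(L^{6/5})$;
\item[\rm(ii)] $v_k$ is bounded in $L^\infty(L^2)\cap L^2(\mathcal D)$, while $\sup_t\|\nabla v_k(t)\|_2\to\infty$;
\item[\rm(iii)] $f_k$ converges in $\mathscr S$ to a force $f_\infty$;
\item[\rm(iv)] $v_k$ converges in $L^3_{\rm loc}$ to an essentially unbounded suitable weak solution $v_\infty$ of \eqref{Z} with force $f_\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the first critical amplitude.} For $x_0\in\R^3$ and $0<\lambda<1$, let
\[
F(x,t):=\lambda^{-3}F_0\Big(\frac{x+X(t)-x_0}{\lambda},\frac{t}{\lambda^2}\Big),
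\]
and rescale $u_0$ and $p_0$ in the same way, with the factors $\lambda^{-1}$ and $\lambda^{-2}$. If $|x_0|$ is large, these fields are supported in $\Omega$, away from the support of $\tu$. They therefore solve \eqref{Z} with $f=F$. We take $\lambda$ so small that $\lambda^2<T/4$ and $F=0$ for $t\ge T/4$.

For $h\in[0,1]$, let $z^h$ be the maximal strong solution of \eqref{Z} with $f=hF$ and $z^h(0)=0$. The set of those $h$ for which $z^h$ exists on $[0,T/2]$ is open in $[0,1]$. It contains $0$ and, by Theorem A, does not contain $1$. Let $h_*>0$ be the smallest number outside this set. Choose $h_k<h_*$ with $h_k\to h_*$, and put $z_k:=z^{h_k}$. Then
\begin{equation}\label{big}
\sup_{[0,T/2]}\|\nabla z_k\|_2\to\infty,
\end{equation}
because a bounded subsequence would converge to a strong solution on $[0,T/2]$ with $h=h_*$.

\emph{Step 2: uniform regularity after the pulse.} The norm of $F$ in $L^1(L^2)$ is $C\lambda^{1/2}$. The energy identity and Lemma \ref{hopf} thus give, on the interval of existence,
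\begin{equation}\label{en}
\sup_t\|z_k\|_2^2+\int\|\nabla z_k\|_2^2\,dt\le C\lambda .
\end{equation}
In particular, $\|\nabla z_k\|_2^2\le C\lambda/T$ at some time in $(T/4,T/2)$. We now fix $\lambda$ so small that Lemma \ref{loc}(a) applies from that time on, with $V=0$ and $\ell=T$. Then $z_k$ extends to $[0,T]$ and is bounded in $W^{1,2}$ on $[T/2,T]$, uniformly in $k$. By parabolic smoothing,
\begin{equation}\label{smooth}
\sup_k\ \sup_{[5T/8,\,T]}\|\partial_t^jz_k\|_{W^{m,2}}<\infty\qquad\text{for all }j,m .
\end{equation}
Each $z_k$ vanishes near $t=0$, so it belongs to $C^\infty([0,T];W^{m,2})$ for all $m$.

\emph{Step 3: uniform bounds far from the body.} Let $\pi_k$ be the pressure of $z_k$. We use maximal $L^s(L^q)$ regularity for the Stokes problem on the finite interval $(0,T)$, with $1<s,q<\infty$ \cite{So,GiSo}. It is unaffected by the lower order term $L$. For fixed $k$, we have $z_k\cdot\nabla z_k\in L^2(L^{6/5})$, whence
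\begin{equation}\label{65}
z_k\in L^2(W^{2,6/5}),\qquad\partial_tz_k,\ \nabla\pi_k\in L^2(L^{6/5}).
\end{equation}
Moreover,
\[
\|z_k\cdot\nabla z_k\|_{9/8}\le C\|z_k\|_2^{2/3}\|\nabla z_k\|_2^{4/3}.
\]
By \eqref{en}, $\nabla\pi_k$ is therefore bounded in $L^{3/2}(L^{9/8})$. After adding a function of time, $\pi_k$ is bounded in $L^{3/2}(L^{9/5})$. By \eqref{en} again, $z_k$ is bounded in $L^3(L^{9/4})$ and in $L^{10/3}(L^{10/3})$.

Test \eqref{Z} with $\zeta z_k$, where $\zeta=0$ for $|x|\le R$, $\zeta=1$ for $|x|\ge2R$, and $R$ is large. This gives
\[
\sup_t\int_{|x|>2R}|z_k|^2\le\frac CR\int_0^T\!\!\int_\Omega\big(|z_k|^2+|z_k|^3+|\pi_k||z_k|\big)\le\frac CR .
\]
By interpolation, the $L^3$ norm of $z_k$ on $\{|x|>R\}\times(0,T)$ tends to zero as $R\to\infty$, uniformly in $k$.

In the variable $y=x+X(t)$, the field $z_k$, extended by zero for $t<0$, solves the unforced Navier--Stokes equations for large $|y|$. On concentric parabolic cylinders $Q_r\subset Q_1$ in that region, with $r\le1/2$, the usual splitting of the pressure into a singular integral and a harmonic part gives
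\[
\frac1{r^2}\int_{Q_r}\big(|z_k|^3+|\pi_k|^{3/2}\big)\le Cr\int_{Q_1}|\pi_k|^{3/2}+\frac C{r^2}\int_{Q_1}|z_k|^3 .
\]
We first choose $r$ small and then move $Q_1$ far away. The left side is then below the threshold of the $\varepsilon$-regularity criterion \cite{CKN,Lin}, which bounds $|z_k|$ by $C/r$ in $Q_{r/2}$. Hence there is $R_1$, independent of $k$, such that
\begin{equation}\label{far}
|z_k|\le C\qquad\text{for }|x|\ge R_1,\quad0\le t\le T .
\end{equation}

We may assume that $\tu$ and $F$ vanish for $|x|\ge R_1$. There, $\omega_k:=\curl z_k$ obeys
\[
\partial_t\omega_k-\xi\cdot\nabla\omega_k-\Delta\omega_k=\curl(z_k\times\omega_k).
\]
Multiply by $\psi^2\omega_k$, where $\psi=\eta_1e^{\min(|x|,\rho)}$ and $\eta_1$ is a cut-off equal to $0$ for $|x|\le R_1$ and to $1$ for $|x|\ge R_1+1$. By \eqref{far},
\[
\frac d{dt}\|\psi\omega_k\|_2^2\le C\|\psi\omega_k\|_2^2+C\|\omega_k\|_2^2,
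\]
with $C$ independent of $\rho$ and $k$. Gronwall's lemma and \eqref{en} show, as $\rho\to\infty$, that $e^{|x|}\omega_k$ is bounded in $L^\infty(0,T;L^2)$. Interpolating with \eqref{smooth} on space-time cubes of fixed size, we obtain
\begin{equation}\label{vort}
|\partial_x^\alpha\partial_t^j\omega_k|\le C_{\alpha,j}\,e^{-|x|/2}\qquad\text{on }\Omega\times[5T/8,T],
\end{equation}
uniformly in $k$.

\emph{Step 4: return to rest.} For $|x|>R_1$ and $t\in[5T/8,T]$, set
\[
Z_k(x,t):=-\int_1^\infty\omega_k(\sigma x,t)\times\sigma x\,d\sigma .
\]
Since $\curl_x[\omega_k(\sigma x)\times\sigma x]=\partial_\sigma[\sigma^2\omega_k(\sigma x)]$, we have $\curl Z_k=\omega_k$. Thus $z_k-Z_k=\nabla\varphi_k$ in the simply connected region $|x|>R_1$. We normalize $\varphi_k$ to have zero mean on $R_1<|x|<R_1+2$. Let $\eta$ be a cut-off equal to $0$ for $|x|\le R_1+1$ and to $1$ for $|x|\ge R_1+2$. Let $\chi=\chi(t)$ be smooth, equal to $1$ for $t\le3T/4$ and to $0$ for $t\ge7T/8$. Define
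\begin{align*}
v_k&:=\chi z_k,\\
p_k&:=\chi\pi_k-\chi'\eta\varphi_k-\tfrac12(\chi^2-\chi)|z_k|^2,\\
f_k&:=h_kF+\chi'\big(z_k-\nabla(\eta\varphi_k)\big)+(\chi^2-\chi)\,\omega_k\times z_k .
\end{align*}
Because $z_k\cdot\nabla z_k=\omega_k\times z_k+\frac12\nabla|z_k|^2$, these fields solve \eqref{Z}. Properties (i) and (ii) follow from \eqref{big}, \eqref{en} and \eqref{65}. For large $|x|$ we have $z_k-\nabla(\eta\varphi_k)=Z_k$. Hence \eqref{smooth} and \eqref{vort} show that $f_k$ is bounded in $\mathscr S$. Its time support is fixed, so a subsequence converges in $\mathscr S$. This proves (iii).

\emph{Step 5: the limit.} By the bounds above and the Aubin--Lions lemma, along a further subsequence $v_k\to v_\infty$ strongly in $L^3_{\rm loc}$ and weakly in the energy class, and $p_k$ converges weakly in $L^{3/2}_{\rm loc}$. The local energy inequality passes to the limit, so $v_\infty$ is a suitable weak solution. By continuous dependence, $v_\infty=z^{h_*}$ up to the maximal existence time $t_*\le T/2$ of the latter. If $z^{h_*}$ were bounded on $\Omega\times(0,t_*)$, Lemma \ref{loc}(b) would allow us to continue it beyond $t_*$. This proves (iv).
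\end{proof}

The first of our results is now immediate.

\begin{theorem}\label{sing}
There is a $T$-periodic force in $\mathscr S$ for which \eqref{NS} has a $T$-periodic suitable weak solution that is not essentially bounded. This solution is the limit in $L^3_{\rm loc}$ of smooth $T$-periodic solutions whose forces converge in $\mathscr S$.
\end{theorem}

\begin{proof}
Extend $v_k$, $p_k$, $f_k$ and their limits periodically from $[0,T]$. This is possible because they vanish near both end points. Then add $\tu$ to the velocities and $b_0$ to the forces.
\end{proof}

\section{Stability of Flows with Sparse Pulses}

In this section, all periods of backgrounds are integer multiples of $T$. Consider the linear problem
\begin{equation}\label{lin}
\partial_tw-\Delta w+Lw+V\cdot\nabla w+w\cdot\nabla V+\nabla p=\Div G,\qquad w(t)\in\mathcal D,
\end{equation}
and the norm
\[
\|w\|_E:=\|w\|_{L^\infty(L^2)}+\|\nabla w\|_{L^2(L^2)} .
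\]
On a bounded interval $(t_1,t_2)$, for every solenoidal initial value in $L^2$ with zero normal trace and every $G\in L^2(L^2)$, there is a unique weak solution with $\|w\|_E<\infty$. It satisfies
\begin{equation}\label{stab}
\|w\|_E\le K\big(\|w(t_1)\|_2+\|G\|_{L^2(L^2)}\big),
\end{equation}
where, in general, $K$ depends on $t_2-t_1$.

\begin{definition}
A periodic background $V$ is \emph{stable} if \eqref{stab} holds with one constant $K$ for all intervals.
\end{definition}

By Lemma \ref{hopf}, the background $V=0$ is stable. The next lemma is the key to our argument. Notice that it makes no assumption on the energy of $d$, and that $M$ may be arbitrarily large.

\begin{lemma}\label{end}
Let $V$ be a stable background of period $\tau$, and let $M,\varepsilon>0$. There is $\ell=\ell(V,M,\varepsilon)$ with the following property. If $d$ is a strong solution of \eqref{P} on $(t_1,t_2]$, with $t_2-t_1\ge\ell$ and
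\[
\delta:=\int_{t_1}^{t_2}D(t)\,dt\le M,
\]
then $D(t_2)\le\varepsilon\delta$. If $\kappa=0$, the condition $\delta\le M$ may be replaced by $\delta<\infty$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by homogeneity. The constants $C$ below depend only on $V$.

Choose $s\in(t_1,t_1+\ell/2)$ with $D(s)\le2\delta/\ell$. If $\ell$ is large, Lemma \ref{loc}(a) gives
\begin{equation}\label{start}
\sup_{[s,s+2\tau]}D+\|d(s+\tau)-d(s)\|_2^2\le C\delta/\ell .
\end{equation}
Let $\rho>0$ be a number to be fixed, depending only on $V$ and $M$. Let $t_3\le t_2$ be the largest time such that $D\le\rho$ on $[s,t_3]$. For large $\ell$ we have $t_3\ge s+2\tau$.

On $(s,t_3-\tau)$, consider the difference
\[
e(t):=d(t+\tau)-d(t).
\]
It has finite energy, because $\partial_td\in L^2(L^2)$. Since $V$, $\tu$ and $\xi$ have period $\tau$, the field $e$ solves \eqref{lin} with a tensor $G$ such that $|G|\le(|d(t)|+|d(t+\tau)|)\,|e|$. On $(s,t_3)$ we have $\int\|d\|_6^4\le C\int D^2\le C\rho M$. Hence
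\[
\|G\|_{L^2(L^2)}\le2\|d\|_{L^4(L^6)}\|e\|_{L^4(L^3)}\le C(\rho M)^{1/4}\|e\|_E .
\]
We fix $\rho$ so small that this term can be absorbed in \eqref{stab}. Together with \eqref{start}, this yields
\begin{equation}\label{diff}
\|e\|_E^2\le C\delta/\ell .
\end{equation}

Let $J$ be the integer such that $s+(J+1)\tau\le t_3<s+(J+2)\tau$. For $0\le j\le J$, let $\alpha_j$ be the norm of $\nabla d$ in $L^2(\Omega\times(s+j\tau,s+(j+1)\tau))$. By \eqref{start}, \eqref{diff} and the triangle inequality,
\[
\alpha_0^2\le C\delta/\ell,\qquad\sum_{j\le J}\alpha_j^2\le\delta,\qquad\sum_{j<J}|\alpha_{j+1}-\alpha_j|^2\le C\delta/\ell .
\]
The Cauchy--Schwarz inequality then gives
\[
\alpha_J^2\le\alpha_0^2+\sum_{j<J}|\alpha_{j+1}-\alpha_j|\,(\alpha_{j+1}+\alpha_j)\le C\delta\,\ell^{-1/2}.
\]
Thus $D\le C\delta\ell^{-1/2}$ at some time in $(s+J\tau,s+(J+1)\tau)$. This time is within $2\tau$ of $t_3$. For large $\ell$, another application of Lemma \ref{loc}(a) gives
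\[
D(t_3)\le C\delta\,\ell^{-1/2}.
\]
If $\ell$ is so large that $CM\ell^{-1/2}<\rho$, the continuity of $D$ forces $t_3=t_2$. It remains to require $C\ell^{-1/2}\le\varepsilon$.
\end{proof}

We can now show that stability survives a perturbation of any size, provided that it acts rarely enough.

\begin{lemma}\label{insert}
Let $V$ be a stable background of period $\tau$, and let $Y$ be a background that vanishes for $t\notin(-T,0)$. If $\tau'$ is a sufficiently large multiple of $\tau$, then
\[
V':=V+Y',\qquad Y'(t):=\sum_{j\in\mathbb Z}Y(t-j\tau'),
\]
is stable.
\end{lemma}

\begin{proof}
All constants below are independent of $\tau'$ and of the interval $(t_1,t_2)$. Put
\[
S_j:=(j\tau'-T,\,j\tau'),\qquad W_j:=((j-1)\tau',\,j\tau'-T),\qquad S:=\bigcup_jS_j .
\]
Let $w$ solve \eqref{lin} with background $V'$. Let $w_1$ solve \eqref{lin} with background $V$ and the same data, so that $w_1$ obeys \eqref{stab}. Then $w_2:=w-w_1$ vanishes at $t_1$ and solves \eqref{lin} with background $V'$ and tensor
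\[
G_2:=-(Y'\otimes w_1+w_1\otimes Y').
\]
This tensor vanishes for $t\notin S$, and
\begin{equation}\label{G2}
\|G_2\|_{L^2(L^2)}\le C\sup_t\|Y\|_3\,\|\nabla w_1\|_{L^2(L^2)}\le C\|w_1\|_E .
\end{equation}
We extend $w_2$ and $G_2$ by zero for $t<t_1$, and restrict all time integrals to $t<t_2$. Moving the terms that contain $Y'$ to the right side and using the stability of $V$, we get
\begin{equation}\label{w2}
\|w_2\|_E^2\le C\|G_2\|_{L^2(L^2)}^2+C\int_S\|\nabla w_2\|_2^2 .
\end{equation}

On $W_j$, the field $w_2$ solves \eqref{P} with background $V$ and $\kappa=0$. By parabolic smoothing, it is strong after the left end point. Given $\varepsilon>0$, Lemma \ref{end} shows that, for $\tau'$ large,
\[
\|\nabla w_2(j\tau'-T)\|_2^2\le\varepsilon\int_{W_j}\|\nabla w_2\|_2^2 .
\]
On $S_j$, split $w_2$ into the solution of the homogeneous equation with the same initial value and the solution with zero initial value. Apply Lemma \ref{loc}(a) to the first, and \eqref{stab} on an interval of length $T$ to the second. This gives
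\[
\int_{S_j}\|\nabla w_2\|_2^2\le C\|\nabla w_2(j\tau'-T)\|_2^2+C\int_{S_j}\|G_2\|_2^2 .
\]
Summing over $j$ and inserting the result in \eqref{w2}, we find
\[
\|w_2\|_E^2\le C\|G_2\|_{L^2(L^2)}^2+C\varepsilon\|w_2\|_E^2 .
\]
We choose $\varepsilon$ small and conclude by \eqref{G2}.
\end{proof}

\section{Non-Existence of Bounded Flows}

We first specify the class of solutions that will be excluded.

\begin{definition}\label{reg}
A solution $(u,p)$ of \eqref{NS} is \emph{regular} on $[t_0,\infty)$ if $u-\tu$ is strong there, $u$ is bounded on $\Omega\times[t_0,\infty)$, and at least one of the following holds:
\begin{itemize}
\item[(A)] $u(t)\in L^2(\Omega)$ for all $t\ge t_0$;
\item[(B)] $(u,p)$ satisfies \eqref{class} for $t\ge t_0$.
\end{itemize}
\end{definition}

No smallness is required, and in case (A) the energy need not be bounded in time. The solutions of \cite{Ga} satisfy (B). A Leray--Hopf solution that is bounded for $t>t_0$ is strong for $t>t_0$, by the classical regularity criterion. It therefore satisfies (A) from any later time on.

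Divide the time axis into the \emph{slots} $I_n:=((n-1)T,nT)$, $n\in\mathbb Z$. Put $v_0:=0$ and $f_0:=0$. Suppose that each slot with $n\ge1$ is assigned a \emph{level} $k\ge0$. Let $V$ and $f$ be equal, in that slot, to the translates by $(n-1)T$ of the fields $v_k$ and $f_k$ of Proposition \ref{pulse}. Then $V$ solves \eqref{Z} with force $f$ for $t>0$.

Let $u=\tu+z$ be a regular solution on $[n_0T,\infty)$, $n_0\ge0$, with the same force $b_0+f$. The difference $d:=z-V$ solves \eqref{P} with $\kappa=1$. For $n>n_0$, we set
\[
\delta_n:=\int_{I_n}D,\qquad
g_n:=\int_{I_n}\Big[\|\nabla z\|_2^2+(z\cdot\nabla\tu,z)-(f,z)\Big].
\]
Thus $g_n$ is the net loss of energy in the $n$-th slot.

\begin{lemma}\label{bal}
There is a constant $C_0>0$, independent of $u$ and of the levels, such that
\begin{align}
g_n&\ge\tfrac14\delta_n-C_0,\label{crude}\\
g_n&\ge\tfrac34\delta_n-\int_{I_n}|(d\cdot\nabla V,d)| .\label{fine}
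\end{align}
Moreover,
\begin{equation}\label{mean}
\limsup_{N\to\infty}\frac1N\sum_{n_0<n\le N}g_n\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The forces $f_k$ are bounded in $L^\infty(L^{6/5})$. Lemma \ref{hopf} and Sobolev's inequality therefore give $g_n\ge\frac12\int_{I_n}\|\nabla z\|_2^2-C$. Since $D\le2\|\nabla z\|_2^2+2\|\nabla V\|_2^2$, inequality \eqref{crude} follows from Proposition \ref{pulse}(ii).

To prove \eqref{fine}, introduce the symmetric form
\[
a(z,w):=(\nabla z,\nabla w)+\tfrac12\big[(z\cdot\nabla\tu,w)+(w\cdot\nabla\tu,z)\big].
\]
On $I_n$, test the equation for $z$ with $V$, test the equation for $V$ with $z$, and add. This is legitimate by Proposition \ref{pulse}(i), because $z\in C(\overline{I_n};\mathcal D)\subset C(\overline{I_n};L^6)$. The time derivatives cancel, since $V$ vanishes near the ends of $I_n$. The terms containing $(\tu-\xi)\cdot\nabla$ cancel as well. Hence
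\[
\int_{I_n}\Big[2a(z,V)+(z\cdot\nabla z,V)+(V\cdot\nabla V,z)\Big]=\int_{I_n}\big[(f,z)+(f,V)\big].
\]
The energy identity for $V$ reads $\int_{I_n}(f,V)=\int_{I_n}a(V,V)$. Furthermore,
\[
(z\cdot\nabla z,V)+(V\cdot\nabla V,z)=-(d\cdot\nabla V,z)=-(d\cdot\nabla V,d).
\]
Combining these relations, we obtain
\[
g_n=\int_{I_n}\big[a(d,d)+(d\cdot\nabla V,d)\big],
\]
and \eqref{fine} follows from Lemma \ref{hopf}.

It remains to prove \eqref{mean}. In case (A), the energy identity gives $\sum_{n_0<n\le N}g_n\le\frac12\|z(n_0T)\|_2^2$. In case (B), we use the moving cut-off
\[
\zeta(x,t):=\zeta_0\Big(\frac{x+X(t)}R\Big),
\]
where $\zeta_0$ equals $1$ on the unit ball and has compact support. It satisfies $\partial_t\zeta-\xi\cdot\nabla\zeta=0$. Since $X$ is bounded, $\zeta=1$ for $|x|\le R/2$ and all $t$, once $R$ is large. Testing \eqref{Z} with $\zeta z$, we get
\begin{multline*}
\frac12\frac d{dt}\int_\Omega\zeta|z|^2+\int_\Omega\zeta|\nabla z|^2+(z\cdot\nabla\tu,z)-(f,\zeta z)\\
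=\int_\Omega\nabla\zeta\cdot\Big(\tfrac12|z|^2z+pz-\tfrac12\nabla|z|^2\Big).
\end{multline*}
By \eqref{class}, the right side is $O(1/R)$, uniformly in time. So is the integral of $(1-\zeta)(|\nabla z|^2+|f||z|)$, while $\int_\Omega\zeta|z|^2=O(R)$. Consequently
\[
\sum_{n_0<n\le N}g_n\le C\Big(R+\frac NR\Big),
\]
and we take $R=\sqrt N$.
\end{proof}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a smooth exterior domain, and let $\xi$ be smooth and $T$-periodic with zero average. There are integers $q_k\to\infty$ and forces $b_k\in\mathscr S$ of period $q_kT$, converging in $\mathscr S$ to a force $b$, with the following properties.
\begin{itemize}
\item[\rm(i)] With force $b_k$, problem \eqref{NS} has exactly one regular velocity field $u_k$ of period $q_kT$, and $\sup|u_k|\to\infty$.
\item[\rm(ii)] With force $b$, problem \eqref{NS} has no regular solution on $[t_0,\infty)$, for any $t_0$.
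\end{itemize}
In particular, $b$ is almost periodic, and every Leray--Hopf solution with force $b$ is essentially unbounded on $\Omega\times(t_0,\infty)$ for every $t_0$, whatever its initial value.
\end{theorem}

\begin{proof}
\emph{Step 1: construction of the forces.} We shall choose integers $1=q_0<q_1<q_2<\dots$, each a multiple of the preceding one. Let $V_k$ be the background that carries, in the slot $I_n$, the pulse of level
\[
\nu_k(n):=\max\{j\le k:\ q_j\text{ divides }n\}.
\]
It has period $q_kT$ and depends only on $q_1,\dots,q_k$. It is obtained from $V_{k-1}$ by replacing $v_{k-1}$ with $v_k$ in the slots whose index is a multiple of $q_k$. The background $V_0=0$ is stable.

Fix $k\ge1$. By Lemma \ref{loc}(a) and the bound $|(d\cdot\nabla v_k,d)|\le C\|v_k\|_3D$, there are $c_k,C_k>0$ with the following property. If $I_n$ carries $v_k$ and $D((n-1)T)\le c_k$, then
\begin{equation}\label{slot}
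\sup_{I_n}D+\int_{I_n}|(d\cdot\nabla V,d)|\le C_k\,D((n-1)T).
\end{equation}
Set
\[
M_k:=2^{k+3}C_0,\qquad
\varepsilon_k:=\min\Big\{\frac{c_k}{M_k},\ \frac1{C_kM_k},\ \frac{2^{-k-3}}{C_k}\Big\}.
\]
Assume that $V_{k-1}$ is stable. We choose a multiple $q_k\ge2q_{k-1}$ of $q_{k-1}$ so large that $V_k$ is stable, by Lemma \ref{insert}, and that
\begin{equation}\label{qk}
(q_k-1)T\ge\ell(V_{k-1},M_k,\varepsilon_k),
\end{equation}
with $\ell$ as in Lemma \ref{end}. This defines the whole sequence.

Let $b_k$ be the sum of $b_0$ and the force of $V_k$. Define $b$ in the same way from the levels $\nu(n):=\lim_k\nu_k(n)$. These are finite for $n\ne0$, and in the slot $I_0$ we use $f_\infty$. The forces $b$ and $b_k$ differ only in slots of level larger than $k$. Hence, by Proposition \ref{pulse}(iii),
\[
|b-b_k|_m\le\sup_{k<j\le\infty}|f_j-f_k|_m\to0\qquad\text{for every }m .
\]

\emph{Step 2: the mean dissipation of $d$ vanishes.} Let the levels be given by $\nu$, or by one of the truncations $\nu_j$. Let $u$ be a regular solution on $[n_0T,\infty)$, $n_0\ge0$, for the corresponding force.

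To a slot $I_n$ of level $k\ge1$ we attach the \emph{window}
\[
W_n:=\big((n-q_k)T,\ (n-1)T\big),
\]
and we put $\Delta_n:=\int_{W_n}D$. No slot in $W_n$ has an index divisible by $q_k$, so $V=V_{k-1}$ in $W_n$. Windows that belong to the same level are disjoint. Call $I_n$ \emph{exceptional} if $n>n_0$ but $W_n$ begins before $n_0T$. There is at most one exceptional slot of each level. Since $q_k\ge2^k$, at most $\log_2N$ of them have $n\le N$.

We claim that every non-exceptional slot of level $k\ge1$, with $n>n_0$, satisfies
\begin{equation}\label{claim}
g_n\ge\tfrac14\delta_n-2^{-k-3}\Delta_n .
\end{equation}
If $\Delta_n>M_k$, this follows from \eqref{crude} and the definition of $M_k$. If $\Delta_n\le M_k$, then \eqref{qk} and Lemma \ref{end} give
\[
D((n-1)T)\le\varepsilon_k\Delta_n\le c_k .
\]
Therefore \eqref{slot} applies, and by the choice of $\varepsilon_k$,
\begin{equation}\label{follow}
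\sup_{I_n}D\le1,\qquad\int_{I_n}|(d\cdot\nabla V,d)|\le2^{-k-3}\Delta_n .
\end{equation}
Now \eqref{claim} follows from \eqref{fine}.

For slots of level $0$, inequality \eqref{fine} gives $g_n\ge\frac34\delta_n$. For exceptional slots we use \eqref{crude}. We sum over $n$ and use, for each level, the disjointness of the windows. Since $\sum_{k\ge1}2^{-k-3}=\frac18$, we obtain
\[
\sum_{n_0<n\le N}g_n\ge\frac18\sum_{n_0<n\le N}\delta_n-C_0\log_2N .
\]
Together with \eqref{mean}, this shows that
\begin{equation}\label{zero}
\lim_{N\to\infty}\frac1N\int_{n_0T}^{NT}D(t)\,dt=0 .
\end{equation}

\emph{Step 3: proof of {\rm(i)}.} The field $u_k:=\tu+V_k$ is a regular solution of period $q_kT$ for the force $b_k$. If $u$ is another one, then $D$ is periodic, and \eqref{zero} gives $u=u_k$. If $\sup|v_k|$ were bounded along a subsequence, Lemma \ref{loc}(b) would bound $\sup_t\|\nabla v_k\|_2$ along it. This contradicts Proposition \ref{pulse}(ii). Hence $\sup|u_k|\to\infty$.

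\emph{Step 4: proof of {\rm(ii)}.} Suppose that $u$ is regular on a half-line for the force $b$. We may take the half-line to be $[n_0T,\infty)$ with $n_0\ge0$. Fix $k\ge1$. The slots of level $k$ have density
\[
\frac1{q_k}-\frac1{q_{k+1}}>0,
\]
and their windows are disjoint. By \eqref{zero}, some non-exceptional slot $I_n$ of level $k$ must therefore satisfy $\Delta_n\le M_k$. In that slot, \eqref{follow} gives $\|\nabla(z-V)\|_2\le1$.

At the beginning of the slot we have $V=0$, so $\|\nabla z\|_2\le1$ there. Since $z$ is bounded and the $f_k$ are bounded in $\mathscr S$, Lemma \ref{loc}(b) yields $\|\nabla z\|_2\le C_*$ throughout $I_n$. The constant $C_*$ depends on $\sup|u|$ but not on $k$. We conclude that
\[
\sup_t\|\nabla v_k(t)\|_2\le C_*+1\qquad\text{for every }k,
\]
which contradicts Proposition \ref{pulse}(ii). The assertion on Leray--Hopf solutions follows from the comment after Definition \ref{reg}.
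\end{proof}

\begin{remark}
For the force $b$, the field $\tu+V$ built from the levels $\nu$ is a smooth solution for $t>0$, with bounded kinetic energy. Statement (ii) is thus not caused by a lack of solutions or by a growth of the energy. The obstruction is concentration. By (i), it is produced by an arbitrarily small perturbation, in $\mathscr S$, of a periodic force whose regular periodic flow exists and is unique.
\end{remark}

\begin{remark}
The case of a body at rest, $\xi\equiv0$, is included. The proofs also apply to $\Omega=\R^3$, with $\xi=\tu=0$.
\end{remark}

\begin{remark}
The periods $q_kT$ tend to infinity because each pulse needs a long time to lose the memory of the preceding ones. For a fixed period, Theorem \ref{sing} provides one singular periodic flow, but we cannot exclude that a regular one coexists with it. Whether singularities can be caused by the motion of the body alone, with $b\equiv0$, also remains open.
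\end{remark}

\begin{thebibliography}{99}
\bibitem{AP} Amerio, L., and Prouse, G., \emph{Almost-Periodic Functions and Functional Equations}. Van Nostrand Reinhold, New York (1971)

\bibitem{CKN} Caffarelli, L., Kohn, R., and Nirenberg, L., Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} \textbf{35} 771--831 (1982)

\bibitem{CIV} Constantin, P., Ignatova, M., and Vicol, V., Regularity of asymptotically axisymmetric solutions to the 3D Navier--Stokes equations with analytic forcing. arXiv:2609.20803 (2026)

\bibitem{ES} Eiter, T., and Shibata, Y., Viscous flow past a translating body with oscillating boundary. arXiv:2303.09592 (2023)

\bibitem{FT} Farwig, R., and Tsuda, K., Time periodic problem of the Navier--Stokes equations in an exterior domain with periodically moving boundary. arXiv:2608.28999 (2026)

\bibitem{FF} Fink, A.M., and Frederickson, P.O., Ultimate boundedness does not imply almost periodicity. \emph{J. Differential Equations} \textbf{9} 280--284 (1971)

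\bibitem{Fu} Fujii, M., Time-periodic solutions to the Navier--Stokes equations on the whole space including the two-dimensional case. arXiv:2312.10878 (2023)

\bibitem{GaB} Galdi, G.P., \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, Second edition. Springer, New York (2011)

\bibitem{Ga} Galdi, G.P., Viscous flow past a body translating by time-periodic motion with zero average. arXiv:1903.03840 (2019)

\bibitem{GS} Galdi, G.P., and Silvestre, A.L., Existence of time-periodic solutions to the Navier--Stokes equations around a moving body. \emph{Pacific J. Math.} \textbf{223} 251--267 (2006)

\bibitem{GaSo} Galdi, G.P., and Sohr, H., Existence and uniqueness of time-periodic physically reasonable Navier--Stokes flow past a body. \emph{Arch. Ration. Mech. Anal.} \textbf{172} 363--406 (2004)

\bibitem{GiSo} Giga, Y., and Sohr, H., Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains. \emph{J. Funct. Anal.} \textbf{102} 72--94 (1991)

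\bibitem{He} Heywood, J.G., The Navier--Stokes equations: on the existence, regularity and decay of solutions. \emph{Indiana Univ. Math. J.} \textbf{29} 639--681 (1980)

\bibitem{HNS} Hieber, M., Nguyen, T.H., and Seyfert, A., On periodic and almost periodic solutions to incompressible viscous fluid flow problems on the whole line. \emph{Springer Proc. Math. Stat.} \textbf{215} 51--81 (2017)

\bibitem{KMT} Kang, K., Miura, H., and Tsai, T.-P., Asymptotics of small exterior Navier--Stokes flows with non-decaying boundary data. \emph{Comm. Partial Differential Equations} \textbf{37} 1717--1753 (2012)

\bibitem{LR1} Lei, Z., and Ren, X., Finite-time blowup for Navier--Stokes with smooth forcing, Part I: Construction of self-similar solutions with admissible stress and flat remainder. arXiv:2609.35406 (2026)

\bibitem{LR2} Lei, Z., and Ren, X., A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. arXiv:2611.41379 (2026)

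\bibitem{Lin} Lin, F., A new proof of the Caffarelli--Kohn--Nirenberg theorem. \emph{Comm. Pure Appl. Math.} \textbf{51} 241--257 (1998)

\bibitem{OA} OpenAI, Finite time blowup for Navier--Stokes. Preprint (2026)

\bibitem{Pr} Prodi, G., Qualche risultato riguardo alle equazioni di Navier--Stokes nel caso bidimensionale. \emph{Rend. Sem. Mat. Univ. Padova} \textbf{30} 1--15 (1960)

\bibitem{So} Solonnikov, V.A., Estimates for solutions of nonstationary Navier--Stokes equations. \emph{J. Soviet Math.} \textbf{8} 467--529 (1977)

\bibitem{Tao} Tao, T., A quantitative formulation of the global regularity problem for the periodic Navier--Stokes equation. \emph{Dyn. Partial Differ. Equ.} \textbf{4} 293--302 (2007)

\bibitem{Y} Yamazaki, M., The Navier--Stokes equations in the weak-$L^n$ space with time-dependent external force. \emph{Math. Ann.} \textbf{317} 635--675 (2000)

\bibitem{Yu} Yudovich, V.I., Periodic motions of a viscous incompressible fluid. \emph{Soviet Math. Dokl.} \textbf{1} 168--172 (1960)
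\end{thebibliography}

\end{document}
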